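# A short proof of the upper tail theorem for irregular subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak and Karmakar determined the logarithmic upper tail of the number of copies of a connected irregular graph of maximum degree $\Delta$ in $G(n,p)$, for $n^{-1/\Delta}\ll p\ll1$. We give a short, self-contained proof in the same range. We truncate the count according to the sum of the largest degrees and then take a high moment. The proof needs no cores, no entropic stability and no variational problem. It also yields their description of $G(n,p)$ conditioned on the upper tail event.

## 1. Introduction

Fix $\delta>0$ and a connected irregular graph $H$ with maximum degree $\Delta\ge2$. Write $V=V(H)$, $v=|V|$ and $h=e(H)$. Let $X$ be the number of labelled copies of $H$ (injective homomorphisms) in $G=G(n,p)$. Put
$$
\mu=n^vp^h,\qquad M=n^2p^\Delta,\qquad L=\log(1/p),\qquad \mathrm{UT}=\{X\ge(1+\delta)\mu\}.
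$$

Let $\mathcal A$ be the family of independent sets of $H$ that consist of vertices of degree $\Delta$, including the empty set. Then
$$
I(x)=\sum_{A\in\mathcal A}x^{|A|}
$$
is the independence polynomial of the subgraph induced by these vertices. It is strictly increasing on $[0,\infty)$, with $I(0)=1$. Define $\theta>0$ by $I(\theta)=1+\delta$.

**Theorem 1** (Basak–Karmakar [2, Theorem 1.1]). *If $n^{-1/\Delta}\ll p\ll1$, then*
$$
\lim_{n\to\infty}\frac{-\log\mathbb P(\mathrm{UT})}{n^2p^\Delta\log(1/p)}=\theta .
$$

**Theorem 2** (Basak–Karmakar [2, Theorem 1.2]). *In the same range, for each $\chi\in(0,1)$ there is $c>0$ such that the following holds for large $n$. Conditionally on $\mathrm{UT}$, with probability at least $1-e^{-cML}$, there is a set $W$ of vertices of $G$, each of degree at least $(1-\chi)n$, with at least $(1-\chi)\theta M$ edges between $W$ and its complement.*

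### Previous work

Janson, Oleszkiewicz and Ruciński [11] determined $\log\mathbb P(\mathrm{UT})$ up to a factor $O(L)$. Chatterjee and Dembo [5] reduced the sharp asymptotics to a variational problem when $p$ decays slowly. Cook, Dembo and Pham [7] extended this reduction to a range containing $n^{-1/(\Delta+1)}\ll p\ll 1$. The variational problem was solved by Lubetzky and Zhao [12] for cliques, and by Bhattacharya, Ganguly, Lubetzky and Zhao [3] for general graphs when $n^{-1/\Delta}\ll p\ll1$. Akhmejanova and Šileikis [1] settled the upper tail problem for stars.

To my knowledge, two arguments cover the whole range of Theorem 1. Both follow the method of Harel, Mousset and Samotij [10]. That method finds a small subgraph responsible for the excess copies, prunes it to a *core*, and takes a union bound over cores.

- The proof in [2] invokes the general large deviation theorem of [10], several extremal lemmas of [10], and the solution of the variational problem in [3]. It then analyses and counts the cores to verify entropic stability.
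- Cohen Antonir, Harel, Mousset and Samotij [6] independently treat a larger range of $p$. They use *hub-cores* and express the answer through a refined variational problem.

### What is new

The contribution of this paper is the proof. The change is to take the union bound *first*, and to apply it to one monotone statistic: the sum $D$ of the $k$ largest degrees, with $k$ slightly larger than $np^\Delta$. The upper bound then has three steps.

1. The event $D(G)>xM$ has probability at most $p^{(x-o(1))M}$.
2. Planting a small graph $F$ with $D(F)\le xM$ raises the mean of $X$ to at most $(I(x)+o(1))\mu$.
3. Hence, for $x<\theta$, a high moment shows that $\mathrm{UT}\cap\{D(G)\le xM\}$ is negligible.

No subgraph has to be pruned, no cores have to be counted, and $\theta$ appears directly. No result from the cited papers is assumed. Apart from elementary counting, we use only the inequalities of Markov and Hölder. The other results of [2], on sparser regimes and regular graphs, are not considered here.

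Several ingredients are borrowed, and are proved again below.

- The moment argument is that of [11], in the truncated form of [10].
- The lower bound plants the hub of [3, 12] and concludes as in [10].
- The expansion over subgraphs, the list of subgraphs that contribute, the use of Finner's inequality [9], and the separation of high and low degrees go back to [3, 12].
- Separate control of high-degree vertices already appears in the work on triangles [4, 8].

## 2. Proof of Theorem 1

Throughout, $p\to0$ and $np^\Delta\to\infty$. Thus $L\to\infty$ and $n=o(M)$. Implicit constants may depend on $H$ and on the other fixed parameters. For a graph $F$ on $[n]$, write $\mathbb E_FX=\mathbb E[X\mid F\subseteq G]$.

Connectedness and irregularity enter only through the following fact:
$$
H\text{ has no nonempty }\Delta\text{-regular subgraph.}\tag{1}
$$
Indeed, such a subgraph would contain every edge of $H$ at each of its vertices, so by connectedness it would be all of $H$.

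### 2.1. The lower bound

Fix $x>\theta$ and let $r=\lceil xnp^\Delta\rceil$, so that $r\to\infty$ and $r=o(n)$. Let $F$ consist of all edges of $K_n$ that meet $[r]$.

For each $A\in\mathcal A$, there are $(1+o(1))r^{|A|}n^{v-|A|}$ injections $V\to[n]$ under which the preimage of $[r]$ is $A$. Each of them sends exactly $\Delta|A|$ edges of $H$ into $F$. Hence $\mathbb E_FX\ge(I(x)-o(1))\mu$. Since $X\le n^v$, we also have
$$
\mathbb E_FX\le(1+\delta)\mu+n^v\,\mathbb P(\mathrm{UT}\mid F\subseteq G).
$$
As $I(x)>1+\delta$, it follows that $\mathbb P(\mathrm{UT}\mid F\subseteq G)=\Omega(p^h)$. Therefore
$$
\mathbb P(\mathrm{UT})\ge\Omega(p^{h+rn})=p^{(x+o(1))M}.\tag{2}
$$

### 2.2. The upper bound

Let $k=\lceil np^\Delta L^{2v}\rceil$. Then
$$
kn=(1+o(1))ML^{2v},\qquad k^2=O(Mp^\Delta L^{4v})=o(M),
$$
and in particular $k=o(n)$. For a graph $F$ on $[n]$, let $D(F)$ be the sum of its $k$ largest degrees. Call $F$ *small* if $e(F)\le hML^2$.

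**Lemma 3.** *For fixed $x>0$, we have $\mathbb P(D(G)>xM)\le p^{(x-o(1))M}$.*

*Proof.* If $D(G)>xM$, then some set of $k$ vertices meets at least $m=\lceil xM-k^2\rceil=(x+o(1))M$ edges of $G$. By the union bound, this has probability at most
$$
2^n\binom{kn}{m}p^m\le2^n\Big(\frac{ekn}{m}\Big)^mp^m=e^{O(M\log L)}p^m=p^{(x-o(1))M}.\qquad\square
$$

**Lemma 4.** *Fix $x>0$. Uniformly over small graphs $F$ with $D(F)\le xM$,*
$$
\mathbb E_FX\le(I(x)+o(1))\mu .
$$

*Proof.* Let $(\xi_u)_{u\in V}$ be independent uniform elements of $[n]$. For an edge $f=uu'$ of $H$, let $Y_f$ be the indicator that $\xi_u\xi_{u'}$ is an edge of $F$. Its mean is
$$
\rho:=2e(F)/n^2\le2hL^2p^\Delta .
$$
For $J\subseteq E(H)$, put $t(J)=\mathbb E\prod_{f\in J}Y_f$. Given $F\subseteq G$, the pairs outside $F$ are still edges independently with probability $p$. So
$$
\mathbb E_FX\le n^v\,\mathbb E\prod_{f\in E(H)}(p+Y_f)=\mu\sum_{J\subseteq E(H)}p^{-|J|}\,t(J).\tag{3}
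$$

Fix $J$, and call a vertex *deficient* if its degree in the graph $(V,J)$ is less than $\Delta$. By (1), every component of $(V,J)$ contains a deficient vertex.

**Case 1: some walk of odd length in $(V,J)$ joins two deficient vertices, possibly equal.** We show that $t(J)=o(p^{|J|})$.

Give each edge of $J$ weight $1/\Delta$. Then follow the walk, alternately adding and subtracting $\varepsilon$ on its edges, beginning and ending with an addition. The total weight at a vertex changes only at the ends of the walk, and these are deficient. So for a small constant $\varepsilon>0$, the resulting weights $w_f$ are positive and satisfy
$$
\sum_{f\ni u}w_f\le1\quad\text{for all }u\in V,\qquad\qquad\sum_{f\in J}w_f=\frac{|J|}{\Delta}+\varepsilon .
$$

Let $\operatorname{Av}_u$ denote averaging over $\xi_u$. Suppose each $Z_f\ge0$ depends only on the two variables at the ends of $f$. Then Hölder's inequality, applied to the factors with $f\ni u$, gives
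$$
\operatorname{Av}_u\prod_{f\in J}Z_f^{w_f}\le\prod_{f\in J}(\operatorname{Av}_uZ_f)^{w_f}.
$$
Applying this to each $u$ in turn yields Finner's inequality, which here reads
$$
t(J)=\mathbb E\prod_{f\in J}Y_f^{w_f}\le\prod_{f\in J}(\mathbb EY_f)^{w_f}=\rho^{|J|/\Delta+\varepsilon}.
$$
The right side is at most $p^{|J|+\Delta\varepsilon}L^{O(1)}=o(p^{|J|})$.

**Case 2: there is no such walk.** Then all walks from a given vertex to deficient vertices have the same parity. Let $A$ be the set of vertices for which this parity is odd. Every edge of $J$ has exactly one end in $A$. No vertex of $A$ is deficient, so every edge of $H$ that meets $A$ lies in $J$. Thus $A\in\mathcal A$, and $J$ is the set $J_A$ of the $\Delta|A|$ edges of $H$ that meet $A$.

By (3) and Case 1, it remains to prove that
$$
p^{-\Delta|A|}\,t(J_A)\le x^{|A|}+o(1)\qquad\text{for all }A\in\mathcal A.\tag{4}
$$
This is trivial for $A=\varnothing$, so let $s=|A|\ge1$. Note that $s<v$.

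Every nonempty $S\subseteq A$ has more than $|S|$ neighbours in $H$. Indeed, $\Delta|S|$ edges leave $S$, and each neighbour receives at most $\Delta$ of them. So there are at least $|S|$ neighbours, and equality would contradict (1).

Write $d(i)=\deg_F(i)/n$. Condition on $(\xi_a)_{a\in A}$, and order $A=\{a_1,\dots,a_s\}$ so that $d(\xi_{a_1})\le\dots\le d(\xi_{a_s})$. By the previous paragraph, we can greedily choose distinct vertices $b_0,b_1,\dots,b_s\notin A$ such that $b_0$ is adjacent to $a_1$, and each $b_j$ with $j\ge1$ is adjacent to one of $a_1,\dots,a_j$.

Consider the corresponding $s+1$ edges of $J_A$. They are mapped into $F$ independently, with probability $d(\xi_{a_1})$ for the edge at $b_0$ and at most $d(\xi_{a_j})$ for the edge at $b_j$. Hence
$$
t(J_A)\le\mathbb E\Big[\min_{a\in A}d(\xi_a)\cdot\prod_{a\in A}d(\xi_a)\Big].\tag{5}
$$

Let $U$ be a set of $k$ vertices of largest degree in $F$. For $i\notin U$ we have $d(i)\le D(F)/(kn)\le xL^{-2v}$. So the minimum in (5) is always at most $1$, and it is at most $xL^{-2v}$ unless every $\xi_a$ lies in $U$. By independence,
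$$
t(J_A)\le\Big(\frac{D(F)}{n^2}\Big)^s+xL^{-2v}\rho^s\le\big(x^s+O(L^{2s-2v})\big)p^{\Delta s}.
$$
Since $s<v$, this proves (4). $\square$

**Lemma 5.** *Let $\mathcal D$ be a family of graphs on $[n]$ that is closed under deleting edges, and let $0<\lambda<1+\delta$ be fixed. If $\mathbb E_FX\le\lambda\mu$ for every small $F\in\mathcal D$, then*
$$
\mathbb P(\mathrm{UT}\cap\{G\in\mathcal D\})\le\Big(\frac{\lambda}{1+\delta}\Big)^{ML^2}=e^{-\Omega(ML^2)} .
$$

*Proof.* Let $\ell=\lceil ML^2\rceil$. Let $S_j$ be the sum of $p^{e(F)}$ over all sequences of $j$ labelled copies of $H$ in $K_n$ whose union $F$ lies in $\mathcal D$. In particular, $S_0\le1$.

Let $j<\ell$. If a sequence of $j+1$ copies has its union in $\mathcal D$, then the union $F$ of its first $j$ copies is small and lies in $\mathcal D$. Summing over all choices of the last copy $H'$ gives
$$
\sum_{H'}p^{e(F\cup H')}=p^{e(F)}\,\mathbb E_FX\le\lambda\mu\,p^{e(F)}.
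$$
Thus $S_{j+1}\le\lambda\mu S_j$.

If $G\in\mathcal D$, then every union of copies of $H$ in $G$ lies in $\mathcal D$. Therefore
$$
\mathbb E\big[X^\ell\,\mathbf 1_{G\in\mathcal D}\big]\le S_\ell\le(\lambda\mu)^\ell ,
$$
and Markov's inequality finishes the proof. $\square$

*Proof of Theorem 1.* Fix $0<x<\theta$, and choose $\lambda$ with $I(x)<\lambda<1+\delta$. The family $\mathcal D=\{F:D(F)\le xM\}$ is closed under deleting edges. By Lemma 4, it satisfies the hypothesis of Lemma 5 for large $n$. Lemmas 3 and 5 now give
$$
\mathbb P(\mathrm{UT})\le p^{(x-o(1))M}+e^{-\Omega(ML^2)}=p^{(x-o(1))M}.
$$
Let $x\uparrow\theta$ here, and let $x\downarrow\theta$ in (2). $\square$

## 3. Proof of Theorem 2

We repeat the upper bound with one more constraint on $\mathcal D$. For a graph $F$ on $[n]$, let $W(F)$ be the set of vertices of degree at least $(1-\chi)n$, and let $D'(F)$ be the sum of their degrees.

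Put $y=(1-\chi/2)\theta$. Since $I(\theta)-\chi(\theta-y)<1+\delta$, by continuity we can fix $x>\theta$ such that
$$
I(x)-\chi(x-y)<1+\delta .\tag{6}
$$
The family $\mathcal D=\{F:D(F)\le xM,\ D'(F)\le yM\}$ is closed under deleting edges.

Let $F\in\mathcal D$ be small, and keep the notation of the proof of Lemma 4. At every vertex we have
$$
d\le(1-\chi)\mathbf 1_U+\chi\mathbf 1_{W(F)}+xL^{-2v}.
$$
Take a vertex $a$ of degree $\Delta$ in $H$. For $A=\{a\}$, inequality (5) gives
$$
t(J_A)\le\mathbb E\big[d(\xi_a)^2\big]\le\frac{(1-\chi)D(F)+\chi D'(F)}{n^2}+xL^{-2v}\rho\le\big(x-\chi(x-y)+o(1)\big)p^\Delta .
$$
Using this in place of (4) for this one set $A$, we obtain
$$
\mathbb E_FX\le\big(I(x)-\chi(x-y)+o(1)\big)\mu .
$$
By (6) and Lemma 5, $\mathbb P(\mathrm{UT}\cap\{G\in\mathcal D\})\le e^{-\Omega(ML^2)}$.

Let $\mathcal E$ be the event that $D(G)\le xM$ and $D'(G)>yM$. If $\mathcal E$ fails, then either $D(G)>xM$ or $G\in\mathcal D$. By Lemma 3 and Theorem 1, for large $n$,
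$$
\mathbb P(\mathcal E^c\mid\mathrm{UT})\le\frac{p^{(x-o(1))M}+e^{-\Omega(ML^2)}}{p^{(\theta+o(1))M}}\le e^{-(x-\theta)ML/2}.
$$

On $\mathcal E$, the set $W=W(G)$ has fewer than $k$ vertices, because $k(1-\chi)n>xM$ for large $n$. Hence the number of edges between $W$ and its complement is at least
$$
D'(G)-k^2\ge(y-o(1))M\ge(1-\chi)\theta M .
$$
This proves Theorem 2 with $c=(x-\theta)/2$. $\square$
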